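\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\uin}{u_{\rm in}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large Fourier mode with large amplitude]{On the global regularity of large Fourier mode with large amplitude for 3-D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes equations in $\R^3$ with initial data of amplitude $\lambda$ which oscillate at a large frequency $N$ in the angular variable. Global regularity was proved by Y.~Liu and P.~Zhang for $\lambda=1$. It was extended to $\lambda=N^\delta$, $\delta<\frac14$, by N.~Liu, Y.~Liu and P.~Zhang, who asked whether $\delta=1$ can be reached. For smooth profiles with compact support away from the axis, we prove global regularity when $\lambda\lesssim N\log N$. If the profile is moreover of Gevrey class $2$, we prove it when $\lambda\le N^{\frac32}(\log N)^{-3}$. The $\dot B^{-1}_{\infty,\infty}$ norm of these data is of order $\lambda/N$, and the solution turns into an almost axisymmetric flow of size $(\lambda/N)^2$. The proof combines an analytic description of the initial layer with a Lipschitz estimate for axisymmetric flows that is almost linear in their size.
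\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global smooth solutions of the incompressible Navier-Stokes system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\Delta u+\nabla P=0,\qquad (t,x)\in\R^+\times\R^3,\\
&\dive u=0,\qquad u|_{t=0}=\uin,
\end{aligned}\right.
\end{equation}
for the velocity $u$ and the pressure $P$.

Leray \cite{Leray} constructed global weak solutions and local strong solutions of \eqref{NS}. The strong solution is global if $\uin$ is small in $L^3$ (Kato \cite{Kato}) or in $BMO^{-1}$ (Koch and Tataru \cite{KT}). These scale-invariant spaces are embedded in $\dot B^{-1}_{\infty,\infty}$, whose norm is $\sup_{t>0}t^{\frac12}\|e^{t\Delta}\uin\|_{L^\infty}$. Data that are large in this norm lie outside the small data theory.

Several structures are known to produce global solutions from large data. Chemin and Gallagher treated certain oscillating data in \cite{CG09} and slowly varying data in \cite{CG10}. Larger slowly varying data were handled under an analyticity assumption in \cite{CGP,PZ}. Another structure is axial symmetry. Let $(r,\theta,z)$ be the cylindrical coordinates, and write $u=u^re_r+u^\theta e_\theta+u^ze_z$ in the associated frame. The field $u$ is axisymmetric if these three components do not depend on $\theta$. Axisymmetric solutions are global if the swirl $u^\theta$ vanishes \cite{La,UY}, or if $ru^\theta$ is logarithmically small in terms of the data \cite{Wei,Pal26}; see also \cite{CFZ,LeiZ}. For perturbations of such solutions we refer to \cite{PRST,LX}.

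\smallskip

Y.~Liu and P.~Zhang \cite{LZ} considered data that vary rapidly in $\theta$. To describe them, let $a=(a^r,a^z)$ be a pair of real functions of $(r,\phi,z)\in\,]0,\infty[\times\T\times\R$ with zero mean in $\phi\in\T=\R/2\pi\mathbb Z$. Let $\p_\phi^{-1}$ denote the primitive with zero mean, and set
\begin{equation}\label{data}
\begin{split}
&U_N[a]=a^r(r,N\theta,z)e_r+N^{-1}a^\theta(r,N\theta,z)e_\theta+a^z(r,N\theta,z)e_z,\\
&\text{where}\quad a^\theta=-\p_\phi^{-1}\bigl(\p_r(ra^r)+r\p_za^z\bigr).
\end{split}
\end{equation}
This field is solenoidal. The main theorem of \cite{LZ} deals with the case where $a^r,a^\theta,a^z$ are combinations of $\cos\phi$ and $\sin\phi$ whose coefficients have finite norm
$$\|f\|_{\mathcal M}=\|r^{\frac12}f\|_{L^6}+\|(f,\p_rf,\p_zf,r^{-1}f)\|_{L^2}.$$
It states that $U_N[a]$ generates a global strong solution for large $N$, and that this solution stays concentrated on the frequency $N$.

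N.~Liu, Y.~Liu and P.~Zhang \cite{LLZ} then allowed $\uin=N^\delta U_N[a]$ with $\delta<\frac14$, for profiles that lie in $L^2$ together with their $z$-derivative. They worked in a cylinder and pointed out that the proof applies to $\R^3$. As an open problem, they asked how large $\delta$ can be, and in particular whether $\delta=1$ is admissible, since this would allow a large swirl. The value $\delta=1$ is also where the small data theory stops, see Remark \ref{rmk1}. We go past it.

We call $a$ a \emph{smooth profile} if $a\in C_c^\infty(]0,\infty[\times\T\times\R)$ and $a$ has zero mean in $\phi$. It is of Gevrey class $\sigma$ if $|\p^\beta a|\le C^{1+|\beta|}(\beta!)^\sigma$ for all $\beta$. With $\PP$ the Leray projector, we attach to $a$ the axisymmetric field without swirl
\begin{equation}\label{defV}
\cV=-\frac1{4\pi}\PP\dive\int_0^{2\pi}r^2\,\mathfrak a\otimes\mathfrak a\,d\phi,\qquad \mathfrak a=(\p_\phi^{-1}a^r)e_r+(\p_\phi^{-1}a^z)e_z .
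\end{equation}
For a vector field $u$, we write $\bar u$ for the field obtained by averaging $u^r,u^\theta,u^z$ in $\theta$, and we put $u^\sharp=u-\bar u$. Here is the main result.

\begin{thm}\label{thm1}
Let $a$ be a smooth profile, and let $B\ge1$, $\sigma\ge2$. Consider either of the following ranges of amplitudes:
\begin{itemize}
\item[(A)] $0<\lambda\le BN\log N$;
\item[(B)] $0<\lambda\le N^{1+\frac1\sigma}(\log N)^{-3}$, provided that $a$ is of Gevrey class $\sigma$.
\end{itemize}
There are positive constants $N_0,c,C$, depending only on $a$ and on $B$ or $\sigma$, such that for every integer $N\ge N_0$ and every $\lambda$ in the range, the system \eqref{NS} with $\uin=\lambda U_N[a]$ has a unique global smooth solution. Moreover, with $K=\max\{1,\lambda/N\}$,
\begin{equation}\label{asymp}
\Bigl\|u\Bigl(\frac1N\Bigr)-\frac{\lambda^2}{N^2}\cV\Bigr\|_{H^3}\le C\frac{K^4(\log N)^4}N\le\frac{CK^2}{(\log N)^2},
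\end{equation}
and
\begin{equation}\label{axi}
\sup_{t\ge1/N}\|u^\sharp(t)\|_{L^2}\le e^{-cN}.
\end{equation}
\end{thm}

\begin{rmk}\label{rmk1}
(1) In the notation of \cite{LLZ}, $\delta=1$ is admissible in $\R^3$ for every smooth profile, however large. Every $\delta<\frac32$ is admissible for profiles of Gevrey class $2$, such as those built from the standard bump function.

(2) If $a\ne0$ and $N$ is large, then
$$\|\uin\|_{\dot B^{-1}_{\infty,\infty}}\sim\|\uin\|_{BMO^{-1}}\sim\lambda/N.$$
The lower bound follows from \eqref{linW} below at $t=N^{-2}$. For the upper bound, let $g=\lambda U_N[\p_\phi^{-1}a]$. Then $N\uin=(e_z\times x)\cdot\nabla g-e_z\times g$ is the divergence of a tensor of size $O(\lambda)$ in $L^\infty$, plus a field of size $O(\lambda)$ in $L^3$. Thus \cite{KT} covers only $\lambda\le cN$, whereas our data can have size $N^{\frac12}(\log N)^{-3}$ in $\dot B^{-1}_{\infty,\infty}$. If $a^\theta\neq0$, then $\|ru^\theta_{\rm in}\|_{L^\infty}$ is also of order $\lambda/N$.

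(3) Suppose that $\lambda\gg N$ and $\cV\ne0$. In contrast with \cite{LZ}, a large flow then appears at the frequency $0$, and by \eqref{asymp} the critical norm grows from $K$ to $K^2$. For instance, $a=(0,g(r,z)\cos\phi)$ gives $\cV=-\frac14\PP\bigl(\p_z(r^2g^2)e_z\bigr)$, which vanishes only if $g=0$. Quadratic transfer from high to low frequencies is the mechanism used by Bourgain and Pavlovi\'c \cite{BP}. Coiculescu and Palasek \cite{CP} and Palasek \cite{Pal25} iterate it for specially designed data. Here the profile is arbitrary, and the flow it creates evolves in a fully nonlinear way.
\end{rmk}

\begin{rmk}
We do not treat the no-slip cylinder, and we do not reach $\delta=1$ for the rough profiles of \cite{LLZ}. Nor do we claim that $\frac32$ is optimal. It is the exponent at which our bound for the swirl $r\bar u^\theta$ of the mean flow, essentially $\lambda^2N^{-3}$, ceases to be small.
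\end{rmk}

Our second result covers the rough profiles of \cite{LZ}. A field is called \emph{$N$-symmetric} if its cylindrical components are $\frac{2\pi}N$-periodic in $\theta$, and \emph{oscillating} if in addition $\bar u=0$.

\begin{thm}\label{thm2}
There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $N\ge8$, let $\uin\in H^1$ be solenoidal and oscillating, and assume that
$$\varepsilon:=N^{-\frac25}\|r^{\frac25}\uin\|_{L^5}\le\varepsilon_0 .$$
Then \eqref{NS} has a unique global strong solution, and
$$\|u\|_{L^5(\R^+\times\R^3)}\le C\varepsilon,\qquad\|u-e^{t\Delta}\uin\|_{L^\infty(\R^+;L^3)}\le C\varepsilon^2 .$$
\end{thm}

\begin{rmk}
One has $\|r^{\frac25}f\|_{L^5}^5\le\|r^{\frac12}f\|_{L^6}^4\|f\|_{L^3}\lesssim\|f\|_{\mathcal M}^5$. So Theorem \ref{thm2} contains the existence statement of \cite[Theorem 1.1]{LZ} and allows there any amplitude $N^\delta$ with $\delta<\frac25$. For amplitude $1$, it improves the bound for $\|\bar u\|_{L^\infty(L^3)}$ from $N^{-\frac15}$ to $N^{-\frac45}$. We do not reprove the weighted bounds of \cite{LZ} for the individual modes. Unlike Theorem \ref{thm1}, this is a small data result.
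\end{rmk}

\noindent{\bf Notations:} Norms are taken over $\R^3$, $\|\cdot\|$ is the $L^2$ norm, and $\QQ=1-\PP$. We set $\nabla_h=(\p_1,\p_2)$, $\Delta_h=\p_1^2+\p_2^2$ and $H^\infty=\bigcap_kH^k$. A smooth solution is one that is continuous in time with values in every $H^k$; it is unique, and it continues as long as its $H^1$ norm is bounded. We write $f\lesssim g$ for $f\le Cg$. Constants never depend on $N$, $\lambda$ or $t$. A quantity is \emph{negligible} if it is $O(N^{-M})$ for every $M$. A field is negligible if each of its $H^k$ norms is negligible, and \emph{moderate} if each of them is bounded by a power of $N$, uniformly on the time interval considered.

\section{Strategy and structure of the proof}\label{sec2}

In Sections \ref{sec2}--\ref{sec5}, $N$ is large and the assumptions of Theorem \ref{thm1} hold. By uniqueness, $u$ is $N$-symmetric. We set
$$\ell=(\log N)^2,\qquad T_1=\ell N^{-2},\qquad T_2=N^{-1}.$$
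In both cases (A) and (B),
\begin{equation}\label{Kl}
\lambda\le KN\quad\text{and}\quad K^2\ell\le N(\log N)^{-4}.
\end{equation}

The evolution has three stages. On $[0,T_1]$ the oscillation is damped and creates a mean flow. A general perturbation may be amplified by $e^{CK}$ during this stage, and the regularity of the profile is used to beat that factor. On $[T_1,T_2]$ the oscillation drops to $e^{-cN}$, while the mean flow has no time to evolve. After $T_2$ we compare $u$ with an axisymmetric solution of size $R\approx K^2$. We shall show that it amplifies perturbations by at most $\exp(CR\log^3R)$, so that $R$ may be almost as large as $N$.

For the first stage we use the operators
$$Z_1=r\p_r,\qquad Z_2=\p_z,\qquad Z_3=N^{-1}\p_\theta,$$
acting on cylindrical components. Let $\varpi=r^{16}+r^{-16}$. For $w$ oscillating, $v$ axisymmetric and $u$ $N$-symmetric, define
\begin{gather*}
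\|w\|_\sharp=\sum_{|\beta|\le14}\|Z^\beta w\|+\sum_{|\beta|\le10}\|\varpi Z^\beta w\|,\qquad [v]_k=\sum_{j+|\beta|\le k}\|\nabla^jZ^\beta v\|,\\
\|u\|_X=\|u^\sharp\|_\sharp+[\bar u]_{14}+N[\bar u^\theta e_\theta]_{13}.
\end{gather*}
In the variables $(\rho,\phi,z)=(\log r,N\theta,z)\in\R\times\T\times\R$, the $Z_i$ are the coordinate derivatives, and $\|w\|^2=\int|rw|^2d\rho\,d\phi\,dz$. The Sobolev embedding therefore gives
\begin{equation}\label{sob}
\|r\varpi Z^\beta w\|_{L^\infty}\lesssim\|w\|_\sharp\qquad\text{for }|\beta|\le8 .
\end{equation}
For an axisymmetric vector or tensor field $g$, we have pointwise
\begin{equation}\label{ptw}
|\nabla^jg|\le C_j(1+r^{-j})\sum_{|\beta|\le j}|Z^\beta g| .
\end{equation}
For an $N$-symmetric field the same holds with an extra factor $N^j$. In particular,
\begin{equation}\label{lip}
\|\nabla u\|_{L^2\cap L^\infty}+\|r\nabla u^\sharp\|_{L^2\cap L^\infty}\lesssim N\|u\|_X .
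\end{equation}

Write $a=\sum_{k\ne0}a_k(r,z)e^{ik\phi}$. The leading term in the first stage is
$$W(t)=\lambda\sum_{k\ne0}e^{-k^2N^2t/r^2}e^{ikN\theta}\bigl(a^r_ke_r+a^z_ke_z\bigr).$$
It is supported in a fixed compact subset of $\{r>0\}$, and
\begin{equation}\label{Wdecay}
|Z^\beta W(t)|\le C_\beta\lambda e^{-cN^2t}\qquad\text{for all }\beta .
\end{equation}

The three stages correspond to the next three propositions, which are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\begin{prop}\label{prop1}
The solution $u$ exists and is moderate on $[0,T_1]$. On this interval there is a moderate $N$-symmetric smooth solution $u^{\rm a}$ of the Navier-Stokes equations such that $u-u^{\rm a}$ is negligible and
\begin{equation}\label{layer}
\sup_{t\le T_1}\|u^{\rm a}(t)-W(t)\|_X\lesssim K^2\ell,\qquad\int_0^{T_1}\|\nabla u^{\rm a}\|_{L^\infty}dt\lesssim K .
\end{equation}
\end{prop}

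For a smooth axisymmetric solenoidal field $v$ with vorticity $\omega$, we put
$$b=v^re_r+v^ze_z,\quad\Gamma=rv^\theta,\quad V=\frac{v^\theta}r,\quad U=\frac{v^r}r,\quad\Omega=\frac{\omega^\theta}r,\quad J=\frac{\omega^r}r .$$
Then $|U|+|V|\lesssim|\nabla v|$ and $|\Omega|+|J|\lesssim|\nabla^2v|$. We write $\Gamma[v]$ and $\Omega[v]$ when the field has to be specified.

\begin{prop}\label{prop2}
The solution $u$ exists on $[0,T_2]$ and satisfies \eqref{asymp}. Moreover $\|u^\sharp(T_2)\|\le e^{-cN}$, and
\begin{equation}\label{exit}
\|u(T_2)\|_{H^5}+\|\Omega[\bar u(T_2)]\|_{L^1}+N\|\Gamma[\bar u(T_2)]\|_{L^2\cap L^\infty}\lesssim K^2\ell .
\end{equation}
\end{prop}

\begin{prop}\label{prop3}
There are absolute constants $c_0,C_0,R_0>0$ such that the following holds for $R\ge R_0$. Let $u_0,v_0\in H^\infty$ be solenoidal, with $v_0$ axisymmetric, and assume that
\begin{gather*}
\|u_0\|_{H^2}+\|v_0\|_{H^5}+\|\Omega[v_0]\|_{L^1}\le R,\qquad\|\Gamma[v_0]\|_{L^2\cap L^\infty}\le c_0(\log R)^{-2},\\
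\|u_0-v_0\|\le\exp(-2C_0R\log^3R).
\end{gather*}
Then $u_0$ and $v_0$ generate global smooth solutions $u$ and $v$, and
$$\sup_{t\ge0}\|u(t)-v(t)\|\le\exp(C_0R\log^3R)\|u_0-v_0\| .$$
\end{prop}

\begin{rmk}
Global existence of $v$ is known from \cite{Wei}, and qualitative stability of large solutions goes back to \cite{PRST}. What matters here is that the exponent is almost linear in $R$.
\end{rmk}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Take $u_0=u(T_2)$, $v_0=\bar u(T_2)$ and $R=C_1N(\log N)^{-4}$, with $C_1$ large. By \eqref{Kl} and \eqref{exit}, the first assumption of Proposition \ref{prop3} holds. So does the second, since $\|\Gamma[v_0]\|_{L^2\cap L^\infty}\lesssim(\log N)^{-4}$. The third holds because $\|u_0-v_0\|\le e^{-cN}$ and $R\log^3R\lesssim N/\log N$. Hence $u$ is global. Since $v$ is axisymmetric, for $t\ge T_2$ we get
$$\|u^\sharp(t)\|\le\|u(t)-v(t-T_2)\|\le e^{CN/\log N}e^{-cN}.$$
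This is \eqref{axi} with a smaller $c$.
\end{proof}

We record two tools for later use. The first is proved in Appendix \ref{app}.

\begin{lem}\label{lempoly}
Let $u$ be a smooth solution of \eqref{NS}.

{\rm(i)} For $k\ge1$, $\ \|\nabla^ku(t)\|^2\le\|\nabla^ku(0)\|^2+C_k\|u(0)\|^2\sup_{[0,t]}\|\nabla u\|^{4k}$.

{\rm(ii)} Let $H$ exceed a suitable absolute constant. Assume that $\|u(0)\|_{H^2}\le H$, that $\sup_{[0,T]}\|v\|_{H^2}\le H$, and that $\|u-v\|\le H^{-6}$ on the part of $[0,T]$ where $u$ exists. Then $u$ exists on $[0,T]$, and $\|\nabla u\|\le2H$ there.
\end{lem}

The second concerns a smooth axisymmetric solution $v$ with an axisymmetric external force $F$. It satisfies the classical equations
\begin{align}
&\bigl(\p_t+b\cdot\nabla-\Delta+\tfrac2r\p_r\bigr)\Gamma=rF^\theta,\notag\\
&\bigl(\p_t+b\cdot\nabla-\Delta-\tfrac2r\p_r\bigr)\Omega=S:=-2VJ+r^{-1}(\curl F)^\theta .\label{eqOm}
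\end{align}
As $\Gamma$ vanishes on the axis, the energy estimate and the maximum principle (see \cite{CL}) give
\begin{equation}\label{Gam}
\|\Gamma(t)\|_{L^p}\le\|\Gamma(0)\|_{L^p}+\int_0^t\|rF^\theta\|_{L^p}dt',\qquad p=2,\infty,
\end{equation}
and also $\|\nabla\Gamma\|_{L^2_t(L^2)}\le\|\Gamma(0)\|$ when $F=0$. Next let $\Phi\ge0$ be convex, with $\Phi(0)=0$ and with $\Phi'$ bounded and Lipschitz. Since $\int\frac2r\p_r\Phi(\Omega)dx=-4\pi\int\Phi(\Omega)|_{r=0}\,dz\le0$, we have
\begin{equation}\label{conv}
\frac d{dt}\int\Phi(\Omega)dx+\int\Phi''(\Omega)|\nabla\Omega|^2dx\le\|\Phi'\|_{L^\infty}\|S\|_{L^1}.
\end{equation}

\section{The estimates of the operators $\PP$ and $e^{t\Delta}$}\label{sec3}

The Cartesian components of an oscillating field $f$ contain only angular frequencies of modulus at least $N-1$. Hence, for every weight $\psi(r)$,
\begin{equation}\label{hardy}
\|r^{-1}\psi f\|\le(N-1)^{-1}\|\psi\nabla_hf\| .
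\end{equation}
This is the source of damping in \cite{LZ,LLZ}. It also allows very steep weights.

\begin{lem}\label{lemw}
Let $N\ge8$, and let $\psi(r)>0$ be locally Lipschitz on $]0,\infty[$ with $|r\psi'|\le\frac N8\psi$. For oscillating $f\in L^2$ and $|\arg\zeta|\le\frac\pi4$,
$$\|\psi\QQ f\|\le2\|\psi f\|,\qquad\|\psi e^{\zeta\Delta_h}f\|\le\|\psi f\|,\qquad\|\psi\nabla e^{t\Delta}f\|_{L^2(\R^+;L^2)}\le\|\psi f\| .$$
\end{lem}

\begin{proof}
Replacing $\psi$ by $\min\{\psi,n\}$ and letting $n\to\infty$, we may assume that $\psi$ is bounded. Write $\QQ f=\nabla p$ with $p\in L^6$. The function $p$ is $\frac{2\pi}N$-periodic with zero mean in $\theta$, so $\|\psi'p\|\le\frac18\|\psi\nabla p\|$. Testing $\Delta p=\dive f$ with $\psi^2p$ gives $\frac34\|\psi\nabla p\|^2\le\frac54\|\psi f\|\|\psi\nabla p\|$, which proves the first bound.

For oscillating $g$, \eqref{hardy} yields
\begin{equation}\label{cross}
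2\int|\psi\psi'||g||\p_rg|\,dx\le\tfrac12\|\psi\nabla_hg\|^2 .
\end{equation}
The other two bounds follow by testing $\p_tg=e^{i\arg\zeta}\Delta_hg$ and $\p_tg=\Delta g$ with $\psi^2g$, because $\cos(\arg\zeta)>\frac12$.
\end{proof}

Let $A$ be the matrix ${\rm diag}(1,1,0)$, and let $Y=(Z_1-A,Z_2,Z_3)$. These are the Lie derivatives along $r\p_r$, $\p_z$ and $N^{-1}\p_\theta$. They commute with each other, they preserve solenoidal fields, and
\begin{equation}\label{leib}
Y_i(u\cdot\nabla u')=Y_iu\cdot\nabla u'+u\cdot\nabla Y_iu' .
\end{equation}
Replacing $Z$ by $Y$ in the definition of $X$ gives an equivalent norm. We set
$$\|u\|_{X^k}=\sum_{|\beta|\le k}\|Y^\beta u\|_X,\qquad\|u\|_\tau=\sum_{\beta\in\mathbb N^3}\frac{\tau^{|\beta|}}{\beta!}\|Y^\beta u\|_{X^1}.$$

\begin{lem}\label{lemsg}
There is an absolute constant $\tau_*\in\,]0,1]$ such that $\PP$ and $e^{t\Delta}$ are bounded for the norms $\|\cdot\|_X$ and $\|\cdot\|_\tau$, uniformly in $t\ge0$, $0\le\tau\le\tau_*$ and $N\ge128$.
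\end{lem}

\begin{proof}
Put $\ad G=Y_1G-GY_1$, so that
\begin{equation}\label{ad}
Y_1^jG=\sum_{k\le j}\binom jk(\ad^kG)Y_1^{j-k}.
\end{equation}
Let $E$ be either $L^2$ or the space of oscillating fields with norm $\|\varpi f\|$. We claim that
\begin{equation}\label{adk}
\|\ad^kG\|_{E\to E}\le C^{k+1}k!\qquad\text{for }G=\PP\text{ and }G=e^{t\Delta}.
\end{equation}

The operator $Y_1$ preserves solenoidal fields, and $Y_1\nabla p=\nabla(r\p_rp)-2A\nabla p$. Therefore $\ad\PP=-\ad\QQ=2\PP A\QQ$. Since $\ad A=0$, the operator $\ad^k\PP$ is a sum of $k!$ terms, each equal to $\pm2^k$ times a product of $k+1$ projectors and $k$ factors $A$. Lemma \ref{lemw} then gives \eqref{adk} for $\PP$.

Conjugating by the horizontal dilations, we find
$$\ad^ke^{t\Delta}=\p_s^k\big|_{s=0}\exp(te^{-2s}\Delta_h)\,e^{t\p_z^2}.$$
By Lemma \ref{lemw}, the family $\exp(te^{-2s}\Delta_h)e^{t\p_z^2}$ is holomorphic and contractive on $E$ for $|s|<\frac\pi8$. Cauchy's inequality gives \eqref{adk} for $e^{t\Delta}$.

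The operators $\ad^kG$ are Fourier multipliers. They commute with the rotations about the axis and with the reflection in the plane $x_2=0$. On axisymmetric fields, this reflection just changes the sign of the swirl. So $\ad^kG$ commutes with $\nabla$, $Y_2$, $Y_3$, and with the maps $u\mapsto\bar u$ and $u\mapsto\bar u^\theta e_\theta$. Apply \eqref{ad} to $\ad^kG$ with $j\le15$, and use $(k+j)!\le2^{k+j}k!j!$. It follows that \eqref{adk} also holds on $X$ and $X^1$, with a larger $C$. One more use of \eqref{ad} gives $\|Gu\|_\tau\le\sum_kC^{k+1}\tau^k\|u\|_\tau$, and the lemma follows.
\end{proof}

\section{The proof of Proposition \ref{prop1}}\label{sec4}

The key point is that the nonlinearity costs one $Y$-derivative and no power of $N$. We postpone the proof of this fact to the end of the section.

\begin{lem}\label{lembil}
If $u$ and $u'$ are solenoidal and $N$-symmetric, then
$$\|u\cdot\nabla u'\|_X\lesssim\|u\|_{X^1}\|u'\|_X+\|u\|_X\|u'\|_{X^1}.$$
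\end{lem}

As in \cite{CGP,PZ}, the lost derivative will be compensated by analyticity. We use the power series form of the abstract Cauchy--Kovalevskaya argument; compare \cite{Ni}.

\begin{proof}[{\bf Proof of Proposition \ref{prop1}}]
We proceed in four steps.

\smallskip\noindent$\bullet$ {\bf An analytic approximation of the profile.}
Regard $h=e^{\rho^2}a$ as a compactly supported function of $(\rho,\phi,z)\in\R\times\T\times\R$. Define $\widehat{h_\Lambda}=1_{|\xi|\le\Lambda}\hat h$ and
$$u^{\rm a}_{\rm in}=\lambda U_N[e^{-\rho^2}h_\Lambda].$$
In case (A) we take $\Lambda=N^{\frac12}$ and $\tau_0=N^{-\frac12}$. In case (B), $h$ is of Gevrey class $\sigma$, so $|\hat h(\xi)|\lesssim\exp(-4c_1|\xi|^{1/\sigma})$ for some $c_1>0$. We then take $\Lambda=N$ and $\tau_0=c_1N^{\frac1\sigma-1}$, so that $\tau_0|\xi|\le c_1|\xi|^{1/\sigma}$ for $|\xi|\le\Lambda$. In both cases,
\begin{equation}\label{time}
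\tau_0\to0\quad\text{and}\quad\frac{\lambda T_1}{\tau_0}\le\frac{K\ell}{N\tau_0}\to0\qquad\text{as }N\to\infty .
\end{equation}
With Sobolev norms taken on $\R\times\T\times\R$, we also have
$$\sum_\beta\frac{\tau_0^{|\beta|}}{\beta!}\|\p^\beta h_\Lambda\|_{H^{16}}\lesssim\sum_{0\le n\le\Lambda}e^{3\tau_0(n+1)}\bigl\|1_{n\le|\xi|<n+1}\langle\xi\rangle^{16}\hat h\bigr\|_{L^2}\lesssim1 .$$
For each $m$, Cauchy's inequality gives $|\p_\rho^je^{-\rho^2}|\le C_mj!e^{-m|\rho|}$. The Gaussian thus absorbs all powers of $r$, and Leibniz's rule yields
$$\|u^{\rm a}_{\rm in}\|_{\tau_0}\lesssim\lambda .$$
For the same reason $u^{\rm a}_{\rm in}$ is a moderate element of $H^\infty$, and $\|u^{\rm a}_{\rm in}-\uin\|_X\lesssim\lambda\|h-h_\Lambda\|_{H^{15}}$. The last quantity is negligible in case (A), where $K\le B\log N$. It is $O(\exp(-c_1N^{1/\sigma}))$ in case (B), where $K=o(N^{1/\sigma})$. Consequently,
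\begin{equation}\label{err}
e^{CK}\|u^{\rm a}_{\rm in}-\uin\|_X\ \text{ is negligible for every fixed }C .
\end{equation}

\smallskip\noindent$\bullet$ {\bf The construction of $u^{\rm a}$.}
By \eqref{leib}, Lemma \ref{lembil} remains true with $(X^1,X^2)$ in place of $(X,X^1)$. For $0\le\tau<\tau'\le1$, convexity in $\tau$ gives
$$\sum_i\|Y_iu\|_\tau=\p_\tau\|u\|_\tau\le\frac{\|u\|_{\tau'}}{\tau'-\tau}.$$
Using \eqref{leib} again, we deduce
\begin{equation}\label{CK}
\|u\cdot\nabla u'\|_\tau\le\frac C{\tau'-\tau}\|u\|_{\tau'}\|u'\|_{\tau'} .
\end{equation}
Define
$$u_{(0)}=e^{t\Delta}u^{\rm a}_{\rm in},\qquad u_{(n)}=-\sum_{i+j=n-1}\int_0^te^{(t-t')\Delta}\PP(u_{(i)}\cdot\nabla u_{(j)})\,dt' .$$
We claim that, for $M=C\lambda$ and a large absolute constant $C_*$,
\begin{equation}\label{ind}
\|u_{(n)}(t)\|_\tau\le\frac M{(n+1)^2}\Bigl(\frac{C_*Mt}{\tau_0-\tau}\Bigr)^n\qquad\text{for }0\le\tau<\tau_0 .
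\end{equation}
For $n=0$ this is Lemma \ref{lemsg}. For $n\ge1$, apply \eqref{CK} with $\tau'=\tau+\frac{\tau_0-\tau}{n+1}$. Since $(1+\frac1n)^{n-1}\le e$, Lemma \ref{lemsg} and the induction hypothesis give
$$\|u_{(n)}(t)\|_\tau\le\frac{CM}{C_*}\cdot\frac{n+1}n\Bigl(\frac{C_*Mt}{\tau_0-\tau}\Bigr)^n\sum_{i+j=n-1}\frac1{(i+1)^2(j+1)^2}.$$
The sum is $O((n+1)^{-2})$, which proves \eqref{ind}.

By \eqref{time}, the series $u^{\rm a}=\sum_nu_{(n)}$ converges in $X^1$ uniformly on $[0,T_1]$, and $\|u^{\rm a}\|_{X^1}\lesssim\lambda$. Its sum is a mild solution, and $\|u^{\rm a}\|_{H^1}\lesssim N\lambda$ by \eqref{lip}. It is therefore the smooth solution issued from $u^{\rm a}_{\rm in}$. It is moderate by Lemma \ref{lempoly}(i).

\smallskip\noindent$\bullet$ {\bf The comparison of $u^{\rm a}$ with $W$.}
Duhamel's formula and Lemmas \ref{lemsg} and \ref{lembil} give
$$\|u^{\rm a}(t)-e^{t\Delta}u^{\rm a}_{\rm in}\|_X\lesssim\lambda^2t .$$
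The cylindrical components of $W$ solve $\p_tf=r^{-2}\p_\theta^2f$. Hence
$$(\Delta-\p_t)W=\Bigl(\p_r^2+\frac{\p_r}r+\p_z^2\Bigr)W-\frac{W^r}{r^2}e_r+\frac{2\p_\theta W^r}{r^2}e_\theta .$$
This field is oscillating, and it is $O(\lambda N)$ in $X$ by \eqref{Wdecay}. Also $\|\uin-W(0)\|_X\lesssim\lambda/N$. By Lemma \ref{lemsg},
\begin{equation}\label{linW}
\|e^{t\Delta}\uin-W(t)\|_X\lesssim\lambda(N^{-1}+Nt).
\end{equation}
Together with \eqref{err}, these bounds prove the first inequality in \eqref{layer}. By \eqref{lip}, \eqref{Wdecay} and \eqref{Kl}, it follows that
$$\int_0^{T_1}\|\nabla u^{\rm a}\|_{L^\infty}dt\lesssim N\int_0^{T_1}\bigl(\lambda e^{-cN^2t}+K^2\ell\bigr)dt\lesssim K+\frac{K^2\ell^2}N\lesssim K .$$

\smallskip\noindent$\bullet$ {\bf The comparison of $u$ with $u^{\rm a}$.}
As long as $u$ exists, the energy estimate for the difference gives
$$\|u(t)-u^{\rm a}(t)\|\le\|\uin-u^{\rm a}_{\rm in}\|\exp\int_0^t\|\nabla u^{\rm a}\|_{L^\infty}dt' .$$
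For $t\le T_1$ this is negligible, by \eqref{layer} and \eqref{err}. Lemma \ref{lempoly}, with $H$ a power of $N$, shows that $u$ exists and is moderate on $[0,T_1]$. By interpolation, a moderate field with negligible $L^2$ norm is negligible. This applies to $u-u^{\rm a}$ and ends the proof.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lembil}}]
Write $u=v+w$ and $u'=v'+w'$, with $v=\bar u$ and $v'=\overline{u'}$. We use the identity
\begin{equation}\label{conv2}
u\cdot\nabla u'=\frac{u^r}rZ_1u'+u^zZ_2u'+\frac{Nu^\theta}rZ_3u'+\frac{u^\theta}re_z\times u' .
\end{equation}

\noindent$\bullet$ {\bf The estimate of $w\cdot\nabla w'$.}
The condition $\dive w=0$ reads
$$Nw^\theta=-Z_3^{-1}\bigl((Z_1+1)w^r+rZ_2w^z\bigr),$$
where $Z_3^{-1}=\p_\phi^{-1}$ is bounded on $L^2(\T)$ and on $L^\infty(\T)$. Let $\cZ^kw$ stand for any component of $Z^\beta w$ or $Z_3^{-1}Z^\beta w$ with $|\beta|\le k$. By \eqref{conv2}, we have the following finite sums, with coefficients independent of $N$:
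\begin{equation}\label{struct}
w\cdot\nabla w'=\sum_{n=-1}^0r^n\,\cZ^1w\,\cZ^1w',\qquad N(w\cdot\nabla w')^\theta=\sum_{n=-1}^1r^n\,\cZ^1w\,\cZ^2w' .
\end{equation}
In view of \eqref{ptw}, every term of $\|w\cdot\nabla w'\|_X$ without the weight $\varpi$ is bounded by a sum of quantities
$$\|(r+r^{-15})\,\cZ^iw\,\cZ^jw'\|,\qquad i,j\le15,\quad i+j\le16 .$$
One of $i,j$ is at most $8$. We estimate that factor in $L^\infty$, together with the weight, by \eqref{sob}. The other factor is controlled in $L^2$ by the $X^1$ norm.

The terms with the weight $\varpi$ are bounded by $\|\varpi(1+r^{-1})\cZ^iw\,\cZ^jw'\|$, with $i,j\le11$ and $i+j\le12$. Here the factor of lower order takes the weight $1+r^{-1}$ in $L^\infty$, and the other takes $\varpi$ in $L^2$.

\smallskip\noindent$\bullet$ {\bf The estimates of $v\cdot\nabla w'$ and $w\cdot\nabla v'$.}
Both fields are oscillating, so only the norm $\|\cdot\|_\sharp$ is involved. The first is a sum of products of $\cZ^1w'$ with one of the coefficients
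$$v^r/r,\quad v^z,\quad Nv^\theta/r,\quad v^\theta/r .$$
The second is a sum of products of a component of $w$ with one of the coefficients
$$\p_rv',\quad\p_zv',\quad r^{-1}e_z\times v' .$$
Apply $Z^\beta$ with $|\beta|\le14$, and suppose that $k$ derivatives fall on the coefficient.

Let $k\le10$. For axisymmetric $g$ we have $(|g^r|+|g^\theta|)/r\lesssim|\nabla g|\lesssim\|g\|_{H^3}$. Since $k+3\le13$, the differentiated coefficient is bounded in $L^\infty$ by $\|v\|_X$ or $\|v'\|_X$. The other factor, with the weight $\varpi$ when $|\beta|\le10$, is bounded in $L^2$ by $\|w'\|_{X^1}$ or $\|w\|_X$.

Let $k\ge11$. Then there is no weight $\varpi$, and the oscillating factor carries at most $4$ derivatives. By \eqref{sob} it absorbs $1+r^{-1}$ in $L^\infty$. What remains is $Z^\alpha v$ or $NZ^\alpha v^\theta$ with $|\alpha|\le14$, or $Z^\alpha v'$ with $|\alpha|\le15$. These are bounded in $L^2$ by $\|v\|_{X^1}$ or $\|v'\|_{X^1}$.

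\smallskip\noindent$\bullet$ {\bf The estimate of $v\cdot\nabla v'$.}
We claim that, for any axisymmetric fields and $k\in\{13,14\}$,
\begin{equation}\label{mm}
[v\cdot\nabla v']_k\lesssim[v]_k\bigl([v']_k+[Y_1v']_k+[Y_2v']_k\bigr).
\end{equation}
Expand $\nabla^jY^\beta(v\cdot\nabla v')$ by \eqref{leib}. If at least one derivative falls on $v$, then both factors have order at most $k$, and one has order at most $7$. The embedding $H^2\subset L^\infty$ then suffices. The remaining term is $v\cdot\nabla g$ with $g=\nabla^jY^\beta v'$. The tensor $g$ is axisymmetric, so its Cartesian components satisfy $|\p_\theta g|\lesssim|g|$. Thus
$$|v\cdot\nabla g|\lesssim\|v\|_{W^{1,\infty}}\bigl(|r\p_rg|+|\p_zg|+|g|\bigr).$$
The commutator of $r\p_r$ with $\nabla^j$ has order $j$ and constant coefficients, so \eqref{mm} follows.

The case $k=14$ bounds $[v\cdot\nabla v']_{14}$. For the swirl we use the case $k=13$ and the identity
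$$(v\cdot\nabla v')^\theta e_\theta=b\cdot\nabla(v'^\theta e_\theta)+(v^\theta e_\theta)\cdot\nabla b',$$
where $b,b'$ are the meridional parts of $v,v'$. Each term contains one swirl factor, which absorbs the factor $N$.
\end{proof}

\section{The proof of Proposition \ref{prop2}}\label{sec5}

Let $w=u^\sharp$. Fix $r_0$ such that $a$ is supported in $\{r\le r_0\}$. We first show that $w$ becomes exponentially small, although the damping in \eqref{hardy} degenerates for large $r$.

\begin{lem}\label{lemdecay}
Let $T\le T_2$. Assume that $u$ is smooth on $[0,T]$ and that
\begin{equation}\label{hyp}
\int_0^T\|\nabla u\|_{L^\infty}dt+\sup_{[0,T]}\|\nabla\bar u\|_{L^\infty}\le\frac N{\log N}.
\end{equation}
Then, for $t\le T$,
$$\|r^3w(t)\|_{L^2(r\ge er_0)}\lesssim e^{-N/10},\qquad\|w(t)\|\lesssim\lambda e^{-cN^2t}+e^{-N/10}.$$
\end{lem}

\begin{proof}
The field $\bar u\cdot\nabla w-w\cdot\nabla\bar u$ is solenoidal. Hence
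$$\p_tw+\bar u\cdot\nabla w-\Delta w=\QQ(w\cdot\nabla\bar u)-\PP\bigl(w\cdot\nabla\bar u+(w\cdot\nabla w)^\sharp\bigr).$$
Let $\psi=\max\{1,r/r_0\}^{N/8}$, and test this equation with $\psi^2w$, after truncating $\psi$ as in Lemma \ref{lemw}. The viscous term has a good sign by \eqref{cross}. The right-hand side is estimated by Lemma \ref{lemw}, and the transport term by $|\bar u^r|/r\le|\nabla\bar u|$. We obtain
$$\frac d{dt}\|\psi w\|^2\le C\bigl(\|\nabla u\|_{L^\infty}+N\|\nabla\bar u\|_{L^\infty}\bigr)\|\psi w\|^2 .$$
Since $\psi=1$ on the support of $\uin$ and $NT\le1$, it follows that
$$\|\psi w\|\le C\lambda e^{CN/\log N}\le e^{N/40}.$$
On $\{r\ge er_0\}$ we have $r^3\lesssim e^{-N/8}\psi$. This proves the first bound.

Now test the equation with $w$. This gives $\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2\le N\|w\|^2$. By \eqref{hardy} and the first bound, $\|\nabla w\|^2\ge cN^2(\|w\|^2-Ce^{-N/5})$. Gronwall's inequality gives the second bound.
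\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop2}}]
\ \par\noindent$\bullet$ {\bf Existence up to $T_2$.}
By Proposition \ref{prop1}, $\|\bar u\|_{H^5}\lesssim K^2\ell$ on $[0,T_1]$, and \eqref{hyp} holds for $T=T_1$. Lemma \ref{lemdecay} gives $\|w(T_1)\|\lesssim\lambda e^{-c\ell}+e^{-N/10}$. As $w$ is moderate, $w(T_1)$ is negligible. Thus $\|u(T_1)\|_{H^5}\lesssim K^2\ell$.

Since $T_2K^2\ell\to0$, the classical inequality $\frac d{dt}\|u\|_{H^5}\le C\|u\|_{H^5}^2$ shows that $u$ exists up to $T_2$, with $\|u\|_{H^5}\lesssim K^2\ell$ on $[T_1,T_2]$. By Lemma \ref{lempoly}(i), $u$ is moderate on $[0,T_2]$. Now \eqref{hyp} holds for $T=T_2$. Therefore $w$ is negligible on $[T_1,T_2]$, and $\|w(T_2)\|\le e^{-cN}$.

Averaging over balls of radius $(1+r)^{-1}$ gives $\|rw\|_{L^\infty}\lesssim\|\nabla w\|_{L^\infty}+\|(1+r)^3w\|$. By Lemma \ref{lemdecay}, we conclude that
\begin{equation}\label{rw}
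\|rw\|_{L^2\cap L^\infty}\le N^C\qquad\text{on }[0,T_2].
\end{equation}

\noindent$\bullet$ {\bf The estimates of $\Gamma$ and $\Omega$.}
The mean $\bar u$ is an axisymmetric solution with zero data and force $F=-\overline{w\cdot\nabla w}$. Put
$$\mathcal N(F)=\|\nabla^2F\|_{L^1}+N\|rF^\theta\|_{L^2\cap L^\infty}.$$
On $[T_1,T_2]$, both $\mathcal N(F)$ and $\|F\|_{H^3}$ are negligible, thanks to \eqref{rw}. On $[0,T_1]$, let $w^{\rm a}=(u^{\rm a})^\sharp$, $d=w-w^{\rm a}$ and $F^{\rm a}=-\overline{w^{\rm a}\cdot\nabla w^{\rm a}}$. Then
$$F-F^{\rm a}=-\overline{w\cdot\nabla d+d\cdot\nabla w^{\rm a}} .$$
The field $d$ is negligible. By \eqref{rw} and \eqref{lip}, so are $\mathcal N(F-F^{\rm a})$ and $\|F-F^{\rm a}\|_{H^3}$.

By \eqref{struct} and \eqref{ptw}, $\nabla^2F^{\rm a}$ and $Nr(F^{\rm a})^\theta$ are bounded by angular means of terms $(r^2+r^{-3})|\cZ^3w^{\rm a}||\cZ^3w^{\rm a}|$. Using \eqref{sob} and \eqref{layer}, we get $\mathcal N(F^{\rm a})\lesssim\|w^{\rm a}\|_\sharp^2\lesssim K^2N^2$. Altogether,
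$$\int_0^{T_2}\mathcal N(F)\,dt\lesssim K^2\ell .$$
The bound for $\Gamma$ in \eqref{exit} now follows from \eqref{Gam}. For $\Omega$, take $\Phi(y)=\sqrt{\eta^2+y^2}-\eta$ in \eqref{conv} and let $\eta\to0$. This gives
$$\|\Omega[\bar u(T_2)]\|_{L^1}\lesssim\int_0^{T_2}\bigl(\|\bar u\|_{H^2}^2+\|\nabla^2F\|_{L^1}\bigr)dt\lesssim\frac{(K^2\ell)^2}N+K^2\ell\lesssim K^2\ell .$$

\noindent$\bullet$ {\bf The proof of \eqref{asymp}.}
We have
$$\bar u(T_2)=\int_0^{T_2}e^{(T_2-t)\Delta}\PP(F-\bar u\cdot\nabla\bar u)\,dt .$$
The term $\bar u\cdot\nabla\bar u$ contributes $O(K^4\ell^2/N)$ in $H^3$. Let $F_W=-\dive\overline{W\otimes W}$, where the bar averages the cylindrical components of the tensor. Since $F^{\rm a}=-\dive\overline{w^{\rm a}\otimes w^{\rm a}}$, we infer from \eqref{sob}, \eqref{ptw} and \eqref{layer} that
$$\int_0^{T_1}\|F^{\rm a}-F_W\|_{H^3}dt\lesssim T_1\cdot KN\cdot K^2\ell=\frac{K^3\ell^2}N .$$
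By \eqref{Wdecay}, $\|F_W\|_{H^5}\lesssim\lambda^2e^{-cN^2t}$. So the integral of $F_W$ over $t\ge T_1$ is negligible in $H^3$, and replacing $e^{(T_2-t)\Delta}F_W$ by $F_W$ costs $O(K^2/N)$. Finally,
$$\int_0^\infty\overline{W\otimes W}\,dt=\frac{\lambda^2}{N^2}\sum_{k\ne0}\frac{r^2}{2k^2}a_k\otimes a_{-k}=\frac{\lambda^2}{4\pi N^2}\int_0^{2\pi}r^2\,\mathfrak a\otimes\mathfrak a\,d\phi,$$
where $a_k$ is identified with $a_k^re_r+a_k^ze_z$. Hence $\int_0^\infty\PP F_W\,dt=\lambda^2N^{-2}\cV$. As $w(T_2)$ is negligible, this proves the first inequality in \eqref{asymp}. The second follows from \eqref{Kl}.
\end{proof}

\section{The proof of Proposition \ref{prop3}}\label{sec6}

All constants in this section are absolute. We need a logarithmic Hardy inequality of the kind used in \cite{LeiZ,Wei}. Its proof is given in Appendix \ref{app}.

\begin{lem}\label{lemhardy}
For $0<\delta\le\frac12$ and every $f\in H^1(\R^3)$, not necessarily axisymmetric,
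$$\|(r+\delta)^{-1}f\|\lesssim|\log\delta|\bigl(\|\nabla f\|+\delta\|f\|\bigr).$$
\end{lem}

\begin{proof}[{\bf Proof of Proposition \ref{prop3}}]
We set
$$\fl=\log R,\qquad\gamma=c_0\fl^{-2},\qquad T=R^5,\qquad H=R^{82},\qquad\delta=R^{-200}.$$
The constant $c_0$ is fixed in the first step. We then take $R_0$ large, so that in particular $\gamma\ge\delta R$. The energy equality gives $\|v\|\le R$ and $\|\nabla v\|_{L^2_t(L^2)}\le R$.

\smallskip\noindent$\bullet$ {\bf Polynomial bounds for $v$.}
This step follows the method of \cite{CFZ,LeiZ,Wei}. We work on the largest time interval in $[0,T]$, starting at $0$, on which $v$ exists and $\|\nabla v\|_{L^\infty}\le\delta^{-1}$. There $|\Gamma|\le\gamma$ by \eqref{Gam}, and $|V|\le\delta^{-1}\le\gamma\delta^{-2}$. Thus
\begin{equation}\label{swirl}
|V|\le4\gamma(r+\delta)^{-2},\qquad|v^\theta|\le4\gamma(r+\delta)^{-1}.
\end{equation}
Let $\tilde\omega=\omega^re_r+\omega^ze_z=\curl(v^\theta e_\theta)$. The vorticity equation gives
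\begin{gather*}
\bigl(\p_t+b\cdot\nabla-\Delta\bigr)\tilde\omega=\tilde\omega\cdot\nabla b,\qquad\bigl(\p_t+b\cdot\nabla-\Delta-\tfrac2r\p_r\bigr)J=\tilde\omega\cdot\nabla U,\\
\bigl(\p_t+b\cdot\nabla-\Delta+r^{-2}\bigr)\omega^\theta=U\omega^\theta-2v^\theta J .
\end{gather*}
We also use the known inequalities
$$\|\nabla U\|\le\|\Omega\|,\qquad\|\nabla^2U\|\le\|\p_z\Omega\|,$$
which come from testing $(\Delta+\frac2r\p_r)U=\p_z\Omega$ with $U$ and with $\Delta U$; see \cite{Wei,HLL}.

Test the equation for $J$ with $J$, and \eqref{eqOm} with $\Omega$. Note that $\int J\,\tilde\omega\cdot\nabla U\,dx=\int v^\theta e_\theta\cdot(\nabla J\times\nabla U)\,dx$. By \eqref{swirl} and Lemma \ref{lemhardy},
\begin{align*}
\frac12\frac d{dt}\|(\Omega,J)\|^2+\|\nabla(\Omega,J)\|^2&\le2\int|VJ\Omega|\,dx+\|\nabla J\|\,\|v^\theta\nabla U\|\\
&\le C\gamma\fl^2\bigl(\|\nabla(\Omega,J)\|^2+\delta^2\|(\Omega,J)\|^2\bigr).
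\end{align*}
We fix $c_0$ so that $Cc_0\le\frac12$. Since $\delta^2T\le1$, we obtain
\begin{equation}\label{OJ}
\|(\Omega,J)\|_{L^\infty_t(L^2)}+\|\nabla(\Omega,J)\|_{L^2_t(L^2)}\lesssim R .
\end{equation}
Next,
\begin{align*}
\frac12\frac d{dt}\|\omega^\theta\|^2+\|\nabla\omega^\theta\|^2&\le\|U\|_{L^6}\|\omega^\theta\|_{L^{12/5}}^2+2\gamma\|J\|\|\Omega\|\\
&\le\|\nabla\omega^\theta\|^2+CR^{\frac43}\|\omega^\theta\|^2+CR^2 .
\end{align*}
Integrating in time and using the energy bound, we get $\|\nabla b\|^2=\|\omega^\theta\|^2\lesssim R^7$. Similarly, $\frac d{dt}\|\tilde\omega\|^2\lesssim\|\nabla b\|^4\|\tilde\omega\|^2$ and the energy bound give $\|\tilde\omega\|^2\lesssim R^{16}$.

Hence $\|\nabla v\|\lesssim R^8$, and Lemma \ref{lempoly}(i) yields $\|v\|_{H^5}\lesssim R^{81}$. This improves the assumed bound on $\|\nabla v\|_{L^\infty}$. So $v$ exists on $[0,T]$, and \eqref{swirl} and \eqref{OJ} hold there. Moreover,
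\begin{equation}\label{H}
\|v\|_{H^5}+\|\Omega\|_{W^{1,\infty}}+\|r^{\frac12}\omega^\theta\|_{L^\infty}\le H\qquad\text{on }[0,T].
\end{equation}
For the second term we used $\Omega(r,z)=\int_0^1\p_1\omega_2(sr,0,z)\,ds$. For the third we used $H^2\subset L^\infty$ on unit balls, of which about $r$ disjoint ones fit along a circle of radius $r\ge1$.

\smallskip\noindent$\bullet$ {\bf The dissipation at each level of $\Omega$.}
Pointwise, $(r+\delta)|V|\le4(r+\delta)^{-1}|\Gamma|+2\delta|V|$. By Lemma \ref{lemhardy}, the energy bounds for $\Gamma$ and $v$, and \eqref{OJ},
$$\|VJ\|_{L^1_T(L^1)}\le\|(r+\delta)V\|_{L^2_T(L^2)}\|(r+\delta)^{-1}J\|_{L^2_T(L^2)}\lesssim\fl\gamma\cdot\fl R\lesssim R .$$
For $\mu>0$, let $\Omega_\mu=\max\{-\mu,\min\{\Omega,\mu\}\}$. We use \eqref{conv} with $\Phi'(\Omega)=\Omega_\mu$, which is the truncation familiar from equations with $L^1$ data \cite{BoG}. Since $\Phi(\Omega)\le\mu|\Omega|$, this gives
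\begin{equation}\label{level}
\int_0^T\|\nabla\Omega_\mu\|^2dt\le\mu\bigl(\|\Omega(0)\|_{L^1}+2\|VJ\|_{L^1_T(L^1)}\bigr)\lesssim\mu R .
\end{equation}

\noindent$\bullet$ {\bf The Lipschitz estimate.}
We claim that
\begin{equation}\label{Lip}
\int_0^T\|\omega^\theta\|_{L^\infty}dt\lesssim R\fl^2,\qquad\int_0^T\|\nabla b\|_{L^\infty}dt\lesssim R\fl^3 .
\end{equation}
Fix a time at which $m=\|\omega^\theta\|_{L^\infty}\ge T^{-1}$, and let $(r_*,z_*)$ be a point where $|\omega^\theta|=m$. By \eqref{H}, $r_*\le H^2T^2$, and
$$H^{-2}T^{-3}\le|\Omega(r_*,z_*)|=m/r_*\le H .$$
Choose $\mu\in2^{\mathbb Z}$ with $\mu\le m/r_*<2\mu$. Then $\mu$ belongs to a set $\mathcal D$ of $O(\fl)$ numbers which does not depend on time.

We now argue in the $(r,z)$ half-plane, in the spirit of the Brezis--Gallou\"et inequality \cite{BrG}. For $s\le r_*/2$, let $g(s)$ be the mean of $|\Omega_\mu|$ over the circle of radius $s$ centred at $(r_*,z_*)$. On these circles $r\sim r_*$. Let $s_0=\min\{\frac{r_*}4,\frac\mu{2H}\}$. Since $|\Omega_\mu(r_*,z_*)|=\mu$, \eqref{H} gives $g(s_0)\ge\frac\mu2$. By H\"older's and Sobolev's inequalities, there is $s_1\in[\frac{r_*}4,\frac{r_*}2]$ with
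$$g(s_1)\lesssim r_*^{-\frac12}\|\Omega_\mu\|_{L^6}\lesssim r_*^{-\frac12}\|\nabla\Omega_\mu\| .$$
By the Cauchy--Schwarz inequality,
$$|g(s_1)-g(s_0)|^2\le\log\frac{s_1}{s_0}\int_{s_0}^{s_1}|g'(s)|^2s\,ds\lesssim\fl\,r_*^{-1}\|\nabla\Omega_\mu\|^2 .$$
It follows that $r_*\mu^2\lesssim\fl\|\nabla\Omega_\mu\|^2$. As $m<2r_*\mu$, at every time in $[0,T]$ we have
$$\|\omega^\theta\|_{L^\infty}\le\frac1T+C\fl\sum_{\mu\in\mathcal D}\frac{\|\nabla\Omega_\mu\|^2}\mu .$$
Together with \eqref{level}, this proves the first bound in \eqref{Lip}.

For the second, recall that $\dive b=0$ and $\curl b=\omega^\theta e_\theta$. Each of the $O(\fl)$ Littlewood--Paley blocks of $\nabla b$ with frequency between $\delta$ and $\delta^{-1}$ is bounded by $C\|\omega^\theta\|_{L^\infty}$. Estimating the others by Bernstein's inequality, we get the usual logarithmic bound (compare \cite{BKM})
$$\|\nabla b\|_{L^\infty}\lesssim\fl\|\omega^\theta\|_{L^\infty}+\delta^{\frac12}\|v\|_{H^3}.$$
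Since $\delta^{\frac12}HT\le1$, \eqref{Lip} follows.

\smallskip\noindent$\bullet$ {\bf The estimate of $d=u-v$.}
We need no Lipschitz bound for the swirl, because the viscosity absorbs its contribution. Indeed, by \eqref{swirl} and Lemma \ref{lemhardy},
\begin{align*}
\frac12\frac d{dt}\|d\|^2+\|\nabla d\|^2&=-\int(d\cdot\nabla b)\cdot d\,dx+\int(d\cdot\nabla d)\cdot v^\theta e_\theta\,dx\\
&\le\|\nabla b\|_{L^\infty}\|d\|^2+C\gamma\fl\bigl(\|\nabla d\|^2+\delta^2\|d\|^2\bigr),
\end{align*}
and $C\gamma\fl\le1$ for large $R$. By \eqref{Lip}, there is an absolute constant $C_0\ge1$ such that
$$\|d(t)\|\le\exp(C_0R\fl^3)\|d(0)\|\le\exp(-C_0R\fl^3)\le H^{-6}$$
for $t\le T$, as long as $u$ exists. By Lemma \ref{lempoly}(ii), $u$ exists on $[0,T]$.

We conclude by Leray's argument. By the energy equality, there is $t_1\le T$ at which $\|\nabla u\|^2+\|\nabla v\|^2\le R^2/T$. At that time, both $\|u\|\|\nabla u\|$ and $\|v\|\|\nabla v\|$ are at most $R^{-\frac12}$. The inequality
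$$\frac d{dt}\|\nabla u\|^2+2\|\Delta u\|^2\le C\bigl(\|u\|\|\nabla u\|\bigr)^{\frac12}\|\Delta u\|^2,$$
and the same one for $v$, show that $\|\nabla u\|$ and $\|\nabla v\|$ do not increase after $t_1$. So both solutions are global. For $t\ge t_1$ we also have $\|v\|_{L^3}\lesssim R^{-\frac14}$, and
$$\frac12\frac d{dt}\|d\|^2+\|\nabla d\|^2\le C\|v\|_{L^3}\|\nabla d\|^2 .$$
Hence $\|d\|$ does not increase after $t_1$, and the proposition is proved.
\end{proof}

\section{The proof of Theorem \ref{thm2}}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Let $\Pi$ be the projection onto oscillating fields. It is the average over the rotations by multiples of $\frac{2\pi}N$, minus the average over all rotations about the axis. Thus $\|e^{t\Delta}\Pi f\|_{L^\infty(\R^+\times\R^3)}\le2\|f\|_{L^\infty}$. By \eqref{hardy} and Lemma \ref{lemw} with $\psi=r$,
$$\|e^{t\Delta}\Pi f\|_{L^2(\R^+\times\R^3)}\le(N-1)^{-1}\|f\|_{L^2(r^2dx)} .$$
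The Riesz--Thorin theorem, with the measure $r^2dx$ on the source space, gives
$$\|e^{t\Delta}\uin\|_{L^5(\R^+\times\R^3)}\lesssim N^{-\frac25}\|\uin\|_{L^5(r^2dx)}=\varepsilon .$$

The rest is the standard small data argument. We use the following estimate for the Stokes system (see the appendix of \cite{ESS}):
$$\Bigl\|\int_0^te^{(t-t')\Delta}\PP\dive G\,dt'\Bigr\|_{L^5_T(L^5)\cap L^\infty_T(L^3)}\lesssim\|G\|_{L^{5/2}_T(L^{5/2})} .$$
For $T$ smaller than the lifespan of the strong solution, it yields
$$\|u\|_{L^5_T(L^5)}\le C\varepsilon+C\|u\|_{L^5_T(L^5)}^2 .$$
If $\varepsilon_0$ is small, continuity in $T$ gives $\|u\|_{L^5_T(L^5)}\le2C\varepsilon$. The solution is then global by the Ladyzhenskaya--Prodi--Serrin criterion. The Stokes estimate with $G=u\otimes u$ gives the bound for $u-e^{t\Delta}\uin$.
\end{proof}

\appendix

\section{The proof of Lemmas \ref{lempoly} and \ref{lemhardy}}\label{app}

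\begin{proof}[{\bf Proof of Lemma \ref{lempoly}}]
(i) The tame product estimate and interpolation give
$$\|\nabla^k(u\otimes u)\|\le C_k\|u\|_{L^\infty}\|\nabla^ku\|\le C_k\|\nabla u\|^{1+\frac1{2k}}\|\nabla^{k+1}u\|^{1-\frac1{2k}} .$$
By the $\dot H^k$ energy estimate and Young's inequality, $\frac d{dt}\|\nabla^ku\|^2\le C_k\|\nabla u\|^{4k+2}$. It remains to integrate in time and use $\int_0^t\|\nabla u\|^2dt'\le\|u(0)\|^2$.

(ii) As long as $\|\nabla u\|\le2H$, part (i) gives $\|\nabla^2u\|\le CH^5$. Then
$$\|\nabla(u-v)\|^2\le\|u-v\|\,\|\nabla^2(u-v)\|\le CH^{-1}\le1 .$$
So $\|\nabla u\|\le H+1<2H$, and the claim follows by continuity.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lemhardy}}]
Let $g=\chi(\delta r)f$, where $\chi$ is a cut-off equal to $1$ on $[0,1]$ and supported in $[0,2]$. Then $\|(r+\delta)^{-1}(f-g)\|\le\delta\|f\|$ and $\|\p_rg\|\lesssim\|\nabla f\|+\delta\|f\|$. Put
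$$q(r)=\int_0^r\frac{s\,ds}{(s+\delta)^2}\le\frac r{r+\delta}\log\Bigl(1+\frac r\delta\Bigr).$$
For fixed $\theta$ and $z$, an integration by parts gives
$$\int_0^\infty\frac{g^2\,r\,dr}{(r+\delta)^2}=-2\int_0^\infty q\,g\,\p_rg\,dr\le2\log(1+2\delta^{-2})\int_0^\infty\frac{|g|}{r+\delta}|\p_rg|\,r\,dr .$$
Integrating in $(\theta,z)$ and applying the Cauchy--Schwarz inequality, we get $\|(r+\delta)^{-1}g\|\lesssim|\log\delta|\,\|\p_rg\|$. This proves the lemma.
\end{proof}

\end{document}
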